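# Decay of high-density electroweak matter near the critical density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomalous decay of cold dense matter has been computed numerically for spherically symmetric fields and vanishing Weinberg angle. We remove both restrictions and determine the tunneling exponent analytically as the chemical potential approaches its critical value. For $0<\theta_W<45^\circ$ and any Higgs mass, the exponent vanishes as the square root of the distance to threshold, and we obtain its exact coefficient. The least action is approached by a circularly polarized beam of neutral gauge bosons. The proof covers all tunneling paths and rests on a sharp inequality for helical fields. For $\theta_W=0$ the spherical exponent vanishes linearly and the true one with the power $5/4$, so the spherical bounce does not dominate near threshold.

**1.** The electroweak anomaly ties fermion number to the Chern–Simons number of the gauge field [1]. In cold matter with chemical potential $\mu$, the bosonic energy therefore acquires a term $\mu N_{\rm CS}$ [2,3]. The normal state becomes metastable and decays at a rate $\Gamma/V\propto e^{-B}$, where $B$ is the action of the bounce [4]. For $\theta_W=0$ the barrier disappears at $\mu_{\rm crit}=16\pi^2m_W/g^2$. Condensates that form at higher density were studied in [5].

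Schaldach, Sieber, Diakonov and Goeke computed $B$ numerically for several values of $\rho=|\mu|/\mu_{\rm crit}$ [6], and later for several Higgs masses [7]. To our knowledge these remain the most complete calculations. They take $\theta_W=0$ and assume the spherical symmetry of the sphaleron. A restricted minimization can only bound $B$ from above, and the numerical values do not fix the way in which $B$ vanishes.

In this paper we bound the action of every tunneling path from below and construct paths that match the bound. The threshold lies at $\rho=\cos\theta_W$, and our small parameter is

$$\epsilon=\left(1-\rho^2/\cos^2\theta_W\right)^{1/2}.$$

For $0<\theta_W<45^\circ$ and $m_H>0$ we prove that, as $\epsilon\to0$,

$$B=\frac{4K_4}{g^2}\,\frac{m_H^2}{m_W^2}\,\frac{\epsilon}{(1-\tan^2\theta_W)^2}\,\bigl(1+o(1)\bigr).\tag{1}$$

Here $K_4$ is a pure number, defined by a one-dimensional variational problem, with $2.59<K_4<3.03$. For $\theta_W=0$ we find the exact coefficient of $B\propto\epsilon^2$ within the spherical ansatz, and we show that the unrestricted $B$ is of order $\epsilon^{5/2}$.

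Several tools are borrowed. Our helical inequality refines Foschi's method for scalar waves [8]. The gauge fixing follows Uhlenbeck's continuity method [9], and the comparison of paths is a mountain-pass argument [10]. Lenzmann and Weth [11] used anisotropic wave packets to prove symmetry breaking in a scalar equation whose soft modes lie on a sphere. Droplets with lattice structure near a spinodal were proposed by Klein and Leyvraz [12].

**2.** We use temporal gauge and the normalization of [6], with $m_W=1$. Put $\nu=m_H/m_W$, $\xi=\tan\theta_W<1$ and $c=\cos\theta_W$. The gauge fields are $X=(A^a,Y)$, the covariant derivative is $D_i=\partial_i-\frac i2(A_i^a\tau^a+\xi Y_i)$, and the Higgs vacuum is $\Phi_0=\binom02$.

The fermions enter only through a fixed chemical potential for baryon plus lepton number. The anomaly of this current contains the hypercharge field $Y$ with the opposite sign (see, e.g., [13]). We take $\mu<0$; the other sign follows by parity. The kinetic and potential energies, multiplied by $g^2$, are

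$$T=\tfrac12\int\bigl(|\dot X|^2+|\dot\Phi|^2\bigr),$$

$$\begin{aligned}U=\int\Bigl[&\tfrac12|{\rm curl}A+{\rm cof}A|^2+\tfrac12|{\rm curl}\,Y|^2+\tfrac12|D\Phi|^2+\tfrac{\nu^2}{32}(|\Phi|^2-4)^2\\&-\rho\bigl(A^a\!\cdot{\rm curl}A^a+2\det A-\xi^2\,Y\!\cdot{\rm curl}\,Y\bigr)\Bigr].\end{aligned}\tag{2}$$

Here ${\rm cof}A$ is the cofactor matrix of $A^a_i$. For $\theta_W=0$ the field $Y$ decouples and we drop it, which gives the functional of [6].

An *escape path* is a $C^1$ curve with $X$ and $\Phi-\Phi_0$ in $H^1(\mathbb R^3)$. It starts at the vacuum and, after an arbitrary finite time, ends at a point with $U<0$. The exponent is

$$W\equiv g^2B=2\inf\int\bigl(T+\max(U,0)\bigr)\,dt.\tag{3}$$

This is the constrained minimization of [6] without an ansatz. We do not need the infimum to be attained.

Consider transverse modes with ${\rm curl}=\kappa=\pm|k|$. The charged fields $A^\perp=(A^1,A^2)$ have $\omega^2=(\kappa-\rho)^2+1-\rho^2$. For $(A^3,Y)$,

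$$\omega^2=\begin{pmatrix}\kappa^2-2\rho\kappa+1&-\xi\\-\xi&\kappa^2+2\rho\xi^2\kappa+\xi^2\end{pmatrix}.$$

With $k_*=\rho(1-\xi^2)$, this matrix has

$$\det\omega^2=\kappa^2\bigl[(\kappa-k_*)^2+\epsilon^2/c^2\bigr],\qquad{\rm tr}\,\omega^2=2\kappa(\kappa-k_*)+1/c^2>0.$$

For $\theta_W>0$ a neutral mode therefore becomes unstable at $\rho=c$, while $A^\perp$ still has a gap. Its eigenvector at threshold is $(A^3,Y)=(c,c\xi)$, on which $Z\equiv A^3-\xi Y$ equals $k_*$. We claim no novelty for this linear analysis.

Fix a small $\eta$. Call a mode *soft* if it lies on this branch and $|\kappa-k_*|\le\eta$. For $\theta_W=0$ all three isospin components have soft modes. The remaining modes are *hard*, and we write $X=X_s+X_h$. Then

$$\omega^2=(1+O(\eta))\bigl[m^2+v^2(\kappa-k_*)^2\bigr]\quad\text{(soft)},\qquad m=k_*\epsilon,\quad v=k_*c,\tag{4}$$

and $\omega^2\gtrsim k^2$ for hard modes. Constants in $\lesssim$ may depend on $\eta,\nu,\theta_W$, but not on $\epsilon$. We always let $\epsilon\to0$ before $\eta\to0$. For transverse fields on $\mathbb R^4$ put

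$$Q(X)=\int dt\,\bigl(\|\dot X\|_2^2+\langle X,\omega^2X\rangle\bigr).$$

Two constants will appear. With $\Omega_m=(m^2-\partial_t^2)^{1/2}$ acting on real functions $\varphi(t)$, they are

$$K_4=\inf\frac{\langle\varphi,\Omega_1\varphi\rangle^2}{\int\varphi^4},\qquad K_3=\inf\frac{\langle\varphi,\Omega_1\varphi\rangle^3}{(\int|\varphi|^3)^2}.$$

Replacing $\Omega_1$ by $\Omega_m$ multiplies them by $m$ and $m^2$, respectively.

Beckner's inequality [14] states that $\|\varphi\|_{p'}\le(p^{1/p}/p'^{1/p'})^{1/2}\|\hat\varphi\|_p$ for $1<p\le2$, with frequency measure $dk_0/2\pi$. Take $p=4/3$ or $3/2$, and apply Hölder's inequality with $\int\Omega_1^{-2}dk_0/2\pi=1/2$ or $\int\Omega_1^{-3}dk_0/2\pi=1/\pi$. This gives the lower bounds below. The trial functions $e^{-\sqrt2|t|}$ and $e^{-|t|}$ give the upper bounds:

$$\frac{3\sqrt3}2\le K_4\le\frac{8\sqrt2}{\pi^2}\Bigl(1+\frac{\ln(1+\sqrt2)}{\sqrt2}\Bigr)^2<3.03,\qquad\frac{4\pi}3\le K_3\le\frac{144}{\pi^3}.\tag{5}$$

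**3.** The central estimate concerns real fields with ${\rm curl}\,a=a$. Write

$$a(x)=\int_{S^2}f(n)\,e(n)\,e^{in\cdot x}\,dn,$$

where $e(n)$ is the unit polarization vector of positive helicity. We show that

$$\int|a|^4\,d^3x\le8\pi^4\Bigl(\int|f|^2dn\Bigr)^2.\tag{6}$$

The best constant for scalar waves is $16\pi^4$ [8], so fixing the helicity halves it.

Let $d\Sigma=\delta^3(n_1+\dots+n_4)\prod dn_j$. Symmetrizing the vertex gives

$$\int|a|^4=\frac{(2\pi)^3}3\int d\Sigma\;V f_1f_2f_3f_4,$$

$$V=(e_1\!\cdot e_2)(e_3\!\cdot e_4)+(e_1\!\cdot e_3)(e_2\!\cdot e_4)+(e_1\!\cdot e_4)(e_2\!\cdot e_3).$$

Put $\sigma_j=\frac14|n_1+n_{j+1}|^2$ for $j=1,2,3$. Momentum conservation implies $\sigma_1+\sigma_2+\sigma_3=1$.

Each $e_i$ is the square of a unit spinor. Hence $e_i\cdot e_j=\langle ij\rangle^2$, where $\langle ij\rangle$ is the antisymmetric spinor product and $|\langle ij\rangle|^2=\frac12(1-n_i\cdot n_j)$. Thus $V=z_1^2+z_2^2+z_3^2$ with

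$$z_1=\langle12\rangle\langle34\rangle,\qquad z_2=\langle13\rangle\langle42\rangle,\qquad z_3=\langle14\rangle\langle23\rangle.$$

The Schouten identity says that $\sum z_j=0$. The $z_j$ therefore form a triangle with sides $1-\sigma_j$. By Heron's formula its squared area is $S_3=\sigma_1\sigma_2\sigma_3$. With $S_2=\sum\sigma_j^2\le1$,

$$|V|^2=\Bigl(\sum|z_j|^2\Bigr)^2-4\sum_{i<j}({\rm Im}\,\bar z_iz_j)^2=(1+S_2)^2-48S_3.$$

Since $1+S_2\le2$, it follows that

$$|V|\le1+S_2-12S_3=V_1+V_2+V_3,\qquad V_1=\sigma_1^2(4-2\sigma_1-6\sigma_2\sigma_3)\ge0,$$

with $V_2$ and $V_3$ defined cyclically.

The three terms contribute equally. In the first we use $2|f_1f_2f_3f_4|\le|f_1f_2|^2+|f_3f_4|^2$ and the symmetry $(12)\leftrightarrow(34)$. At fixed $n_1,n_2$, the integral over $n_3,n_4$ is $2\pi/|n_1+n_2|$ times an average over an angle $\phi$, where $\sigma_{2,3}=\frac12(1-\sigma_1)(1\pm\cos\phi)$. The average of $\sigma_2\sigma_3$ is $(1-\sigma_1)^2/8$. Hence

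$$\int|a|^4\le8\pi^4\iint|f_1|^2|f_2|^2H(\sigma_1)\,dn_1dn_2,$$

$$H(\sigma)=\sigma^{3/2}\bigl[4-2\sigma-\tfrac34(1-\sigma)^2\bigr].$$

Since $a$ is real, $|f|$ is even. We may therefore replace $H$ by

$$\tfrac12\bigl[H(\sigma)+H(1-\sigma)\bigr]=\sqrt{1+2r}\,\bigl(1-r+r^2-\tfrac38r^3\bigr),\qquad r=\sqrt{\sigma(1-\sigma)}\le\tfrac12.$$

The derivative of the right side is $-r(1-3r)(8-7r)/(8\sqrt{1+2r})$, so its maximum lies at an endpoint. The endpoint values are $1$ and $45\sqrt2/64<1$. This proves (6). It also shows that equality can be approached only if $|f|^2$ concentrates near a pair of opposite directions.

We now apply (6) to a soft field with amplitude $a(t,x)$. Let $F(t,k)$ be the $L^2(S^2)$ norm of its unitary Fourier transform at radius $k$, and put $\varphi(t)=\int F\,dk$. Rescaling (6) and using the triangle inequality in $k$ gives

$$\|a(t)\|_4^4\le(1+O(\eta))\,\frac{k_*^5}{8\pi^2}\,\varphi(t)^4.$$

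The Cauchy–Schwarz inequality in $k$, applied at each frequency, gives

$$\int dt\,dk\,\Bigl(\dot F^2+\bigl[m^2+v^2(k-k_*)^2\bigr]F^2\Bigr)\ge\frac v\pi\langle\varphi,\Omega_m\varphi\rangle.\tag{7}$$

By (4), $Q$ is at least $(1-O(\eta))k_*^2$ times the left side. For $\theta_W>0$ the Fourier amplitude of $Z_s$ is $k_*+O(\eta)$ times that of $a$. Therefore

$$\int|Z_s|^4\,d^4x\le(1+O(\eta))\,\frac{k_*^2}{8K_4c^2\epsilon}\,Q^2.\tag{8}$$

We also need three cruder bounds, valid for $\theta_W\ge0$. The first two use norms on $\mathbb R^4$:

$$\begin{gathered}\|X_s\|_4^2+\|{\rm curl}X_s\|_4^2\lesssim\epsilon^{-1/2}Q,\qquad\|X_h\|_4^2+\|\nabla X_h\|_2^2\lesssim Q,\\ \sup_t\|X(t)\|_3^2\lesssim\epsilon^{-1/2}Q.\end{gathered}\tag{9}$$

The first follows as (8) does, and the second is Sobolev's inequality.

For the third, note that $\langle X,\omega X\rangle\le Q$ at every time. For hard modes this controls the $\dot H^{1/2}$ norm and hence the $L^3$ norm. For soft modes it gives $\|X_s(t)\|_2^2\lesssim Q/\epsilon$ and

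$$\|X_s(t)\|_4^2\lesssim Q\int\frac{dk}\omega\lesssim Q\ln(1/\epsilon).$$

Now use $\|X_s\|_3\le\|X_s\|_2^{1/3}\|X_s\|_4^{2/3}$.

**4.** Next we relate the full nonlinear problem (3) to transverse fields. Unitary gauge is unsuitable, since a path may contain zeros of the Higgs field. We use Coulomb gauge instead. For $Y$ the transformation is linear and does not increase $\|\dot Y\|_2$.

For $A$, let $\mathcal Y$ be the Banach algebra of functions $f\in L^6$ with $\nabla f\in H^1$. Starting from $G=1$, solve $\dot G=ifG$ in $1+\mathcal Y$, where $f=f^a\tau^a/2$ is determined by

$$\Delta f+A^G_i\times\partial_if=-{\rm div}E,\qquad E=G\dot AG^{-1}.$$

The cross product acts on isospin. The Laplacian maps $\mathcal Y$ isomorphically onto $\dot H^{-1}\cap L^2$. By Hölder's and Sobolev's inequalities, the second term is a perturbation of norm $\lesssim\|A^G\|_3$.

While $\|A^G\|_3$ stays below a small constant, $f$ is therefore unique and locally Lipschitz in $G$, with

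$$\|f\|_{\mathcal Y}\lesssim\bigl(1+\|A\|_3+\|A^G\|_3\bigr)\|\dot A\|_{H^1}.$$

So $G$ can be continued as long as $\|A^G\|_3$ remains small. From $\dot A^G=E+\nabla f+A^G\times f$ we obtain $\partial_t{\rm div}A^G=({\rm div}A^G)\times f$, and hence ${\rm div}A^G=0$. The energy $U$ is unchanged because $G$ is connected to the identity. By uniqueness, spherical paths remain spherical.

Drop the superscript $G$ and put $\delta=\|X\|_3$. The fields $\dot A$ and $\nabla f$ are orthogonal, and $\|A\times f\|_2\lesssim\delta\|\nabla f\|_2$. Consequently

$$T\ge\tfrac12(1-C\delta)\|\dot X\|_2^2.$$

Write $\Phi=\Phi_0+\chi$ and $h=|\Phi|/2$. The term of $|D\Phi|^2$ that is bilinear in $X$ and $\nabla\chi$ integrates to zero by transversality. The term of the form $X\chi\nabla\chi$ has integral $\lesssim\delta\|\nabla\chi\|_2^2$. Since $\Phi^\dagger\tau^3\Phi=2|\Phi^+|^2-|\Phi|^2$, the mass term is

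$$\tfrac12h^2\bigl(|A^\perp|^2+|Z|^2\bigr)+R,\qquad|R|\lesssim\xi|Y|\bigl(|A||\chi|^2+|A^\perp||\chi|\bigr).$$

Thus $\int|R|\lesssim\xi\delta\,(\|\nabla\chi\|_2^2+\|A^\perp\|_2^2)$. For $\xi>0$ the last norm is controlled by $\langle X,\omega^2X\rangle$, because the charged modes have a gap. The errors containing $\nabla\chi$ are absorbed by $\frac12\|\nabla\chi\|_2^2$.

We eliminate $h$ with the pointwise inequality

$$\tfrac12(h^2-1)s+\tfrac12\nu^2(h^2-1)^2\ge-\frac{s^2}{8\nu^2},\qquad s=|A^\perp|^2+|Z|^2,$$

and drop the positive term $\frac12|{\rm cof}A|^2$. For small $\delta$ this yields

$$T+U\ge\tfrac12(1-C\delta)\bigl(\|\dot X\|_2^2+\langle X,\omega^2X\rangle\bigr)+\int\Bigl[{\rm curl}A\cdot{\rm cof}A-2\rho\det A-\frac{s^2}{8\nu^2}\Bigr].\tag{10}$$

Let $\mathcal C(A)$ denote the integral over $\mathbb R^4$ of the two cubic terms.

*Lower bound.* Choose $Q_0=o(\epsilon^{1/2})$. Stop a given escape path at a variable time and reflect it evenly about that time. The resulting $Q$ grows continuously from zero. By (9), $\delta=o(1)$ as long as $Q\le Q_0$, so the Coulomb gauge persists.

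Either $Q$ reaches $Q_0$, or the path ends first. In the second case, hold the final configuration fixed before reflecting. This raises $Q$ linearly to $Q_0$ and lowers the action, because $U<0$ there. In both cases we obtain a field with $Q=Q_0$ whose action is at most $2\int(T+\max(U,0))\,dt$. Hence

$$W\ge\inf_{Q(X)=Q_0}\Bigl[\tfrac12(1-o(1))Q_0+\mathcal C(A)-\frac1{8\nu^2}\int s^2\,d^4x\Bigr].\tag{11}$$

*Upper bound.* Take a continuous family of paths, labeled by $0\le\lambda\le\lambda_1$, that begin and end at the vacuum. Let $I(\lambda)=\int(T+U)\,dt$. Suppose that $\lambda=0$ is the constant path and that $I(\lambda_1)<0$. Then

$$W\le\max_\lambda I(\lambda).\tag{12}$$

To see this, let $\lambda_*$ be the infimum of those $\lambda$ whose path enters $U<0$. Each such path splits into two escape paths, one of them traversed backwards. Let $\lambda$ tend to $\lambda_*$, where $U\ge0$ at all times. This gives $W\le I(\lambda_*)$.

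**5.** We can now prove (1). Let $\theta_W>0$. Every term of $\mathcal C$ contains each isospin component once, and so contains two charged fields. These satisfy $\|A^\perp\|^2_{H^1(\mathbb R^4)}\lesssim Q$. Hölder's inequality and (9) then give

$$|\mathcal C|\lesssim\epsilon^{-1/4}Q^{3/2},$$

which is $o(\epsilon)$ when $Q$ is of order $\epsilon$. By (8) and (9),

$$\frac1{8\nu^2}\int s^2\,d^4x\le(1+O(\eta)+o(1))\,\Lambda_4Q^2,\qquad\Lambda_4=\frac{k_*^2}{64K_4\nu^2c^2\epsilon}.$$

Taking $Q_0=1/(4\Lambda_4)$ in (11), we find

$$W\ge\frac{1-o(1)}{16\Lambda_4}=(1-o(1))\,\frac{4K_4\nu^2\epsilon}{(1-\xi^2)^2}.\tag{13}$$

For the matching upper bound we use a neutral beam along $x_3$. Introduce the scaled variables

$$u=mt,\qquad z=mx_3/v,\qquad y=(mk_*/v)^{1/2}(x_1,x_2).$$

Let $\psi(u,z,y)$ be smooth, with compact support in $u$ and in spatial momentum. Such functions are dense in the Schwartz space. Give each Fourier component of $\lambda\epsilon\,e^{ik_*x_3}\psi$ the polarization $e(k)$ and the soft eigenvector, and add the complex conjugate. Set

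$$A^\perp=0,\qquad\Phi=h\Phi_0,\qquad h^2=1-\frac{|Z|^2}{2\nu^2}.$$

Then, exactly,

$$I=\tfrac12Q-\frac1{8\nu^2}\int|Z|^4\,d^4x+2\int\bigl(\dot h^2+|\nabla h|^2\bigr)\,d^4x.$$

Circular polarization has $e\cdot e=0$, so $|Z|^2$ has no second harmonic at leading order:

$$|Z|^2=2k_*^2\lambda^2\epsilon^2\bigl(|\psi|^2+O(\sqrt\epsilon)\bigr).$$

The derivatives of $|Z|^2$ are thus of relative order $\sqrt\epsilon$, and the last term of $I$ is negligible. Expanding $|k|$ about the beam axis gives

$$Q\simeq\frac{2\lambda^2\epsilon^2v^2}{k_*m}\,q(\psi),\qquad\int|Z|^4\simeq\frac{4k_*^3\lambda^4\epsilon^4v^2}{m^3}\int|\psi|^4,$$

$$q(\psi)=\int\Bigl(|\partial_u\psi|^2+\bigl|(-i\partial_z-\tfrac12\Delta_y)\psi\bigr|^2+|\psi|^2\Bigr).$$

Both terms of $I$ are of order $\epsilon$, and $I<0$ for a sufficiently large fixed $\lambda$. By (12),

$$W\le(1+o(1))\,\frac{\nu^2c^2\epsilon}{2k_*^2}\,\frac{q(\psi)^2}{\int|\psi|^4}.\tag{14}$$

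Now take $\psi=w(u,z)\,e^{iz\Delta_y/2}f(y)$, with $w$ a real Schwartz function and $f=e^{-y^2/2b^2}$. Then

$$q=\|f\|_2^2\int\bigl(|\nabla w|^2+w^2\bigr)\,du\,dz,$$

$$\frac{\|e^{iz\Delta_y/2}f\|_4^4}{\|f\|_2^4}=\frac{b^2}{2\pi(b^4+z^2)}\longrightarrow\tfrac12\delta(z)\qquad(b\to0).$$

Let $w$ approach $e^{-|z|\Omega_1}\varphi$ in $H^1(\mathbb R^2)$. Then $\int(|\nabla w|^2+w^2)\to2\langle\varphi,\Omega_1\varphi\rangle$, and $w(\cdot,0)\to\varphi$ in $L^4$. So $q^2/\int|\psi|^4$ can be brought arbitrarily close to $8K_4$.

With this value, (14) coincides with (13), and (1) follows. The agreement also shows that the constant in (6) is optimal.

**6.** We turn to $\theta_W=0$, the case treated in [6,7]. All three isospin components are now soft, and the cubic term dominates. Let

$$\Lambda=\sup|\mathcal C|/Q^{3/2},$$

taken over all transverse fields or over the spherical ones. Provided $\epsilon\Lambda^2\to\infty$, the corresponding exponent is

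$$W=\frac{1+o(1)}{54\Lambda^2}.\tag{15}$$

For the lower bound, use (11) with $Q_0=1/(9\Lambda^2)$. The quartic term is $O(Q_0^2/\epsilon)=o(Q_0)$ by (9). For the upper bound, use (12) with the fields $(\lambda A,\Phi_0)$. Here $A$ has compact support in time, $Q(A)=1$, $\mathcal C(A)$ is close to $-\Lambda$, and $\lambda_1=1/\Lambda$.

Hard modes now also obey $\|A_h\|_2^2\lesssim Q$. By (9), terms of $\mathcal C$ with a hard factor contribute only $O(\epsilon^{-1/2})$ to $\Lambda$. For soft fields with Fourier amplitude $\alpha^a(t,k)\,e_i(k)$,

$$\mathcal C=\frac{(2\pi)^{-3/2}}6\int dt\,d^3k_1d^3k_2\,\Bigl(\sum|k_j|-2\rho\Bigr)\det(e_1,e_2,e_3)\det(\alpha_1,\alpha_2,\alpha_3),\tag{16}$$

where $\sum k_j=0$. The momenta form a nearly equilateral triangle. For an equilateral triangle with directions $n_j$ and normal $\hat z$, we may take $e_j=(\hat z\times n_j+i\hat z)/\sqrt2$. This gives

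$$D^2\equiv|\det(e_1,e_2,e_3)|^2=\tfrac{27}{32}.$$

*Spherical fields.* Invariance under joint rotations of space and isospin forces $\alpha=F(t,|k|)\,\bar e(k)$ with $F$ real. The vertex in (16) is then positive, so we may take $F\ge0$. Put $\varphi=\int F\,dk$. The angular integrations give $8\pi^2\prod k_jdk_j$. Together with (7) we obtain, up to factors $1+O(\eta)$,

$$\mathcal C=\frac{4\pi^2D^2}{3(2\pi)^{3/2}}\int\varphi^3\,dt,\qquad Q\ge4\langle\varphi,\Omega_\epsilon\varphi\rangle.$$

The inequality is saturated by $\hat F\propto\hat\varphi\,\Omega_\epsilon/(\Omega_\epsilon^2+(k-\rho)^2)$. For $\varphi$ varying on the time scale $1/\epsilon$, truncating this to the soft window has a vanishing relative effect. Hence $\Lambda^2\simeq\pi D^4/(288K_3\epsilon^2)$, and

$$W_{\rm sph}=\frac{16384K_3}{2187\pi}\,\epsilon^2\,(1+o(1)).\tag{17}$$

*A better path.* Let $n_1,n_2,n_3$ lie at $120^\circ$ in the $(x_1,x_2)$ plane. Let the isospin component $A^j$ be a helical wave along $n_j$, with envelope $\psi_j(u,y,z)$. The scaled variables are now $u=\epsilon t$, $y=\epsilon(x_1,x_2)$ and $z=\sqrt\epsilon\,x_3$. As in section 5, with a suitable overall phase,

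$$Q\simeq2\epsilon^{-3/2}\sum_jq_j,\qquad|\mathcal C|\simeq2D\,\epsilon^{-7/2}\Bigl|\int\psi_1\psi_2\psi_3\Bigr|,$$

$$q_j=\int\Bigl(|\partial_u\psi_j|^2+\bigl|(-in_j\!\cdot\!\nabla_y-\tfrac12\partial_z^2)\psi_j\bigr|^2+|\psi_j|^2\Bigr).$$

Take

$$\psi_j=\exp\Bigl[-\frac{u^2}{2\ell_0^2}-\frac{(n_j\cdot y)^2}{2\ell_1^2}-\frac{|n_j\times y|^2}{2\ell_2^2}-\frac{z^2}{2\ell_3^2}-\frac{i\,n_j\cdot y}{4\ell_3^2}\Bigr].$$

The phases cancel in the product, and the Gaussian integrals give

$$q_j=\pi^2\ell_0\ell_1\ell_2\ell_3\Bigl(1+\frac1{2\ell_0^2}+\frac1{2\ell_1^2}+\frac1{8\ell_3^4}\Bigr),\qquad\int\psi_1\psi_2\psi_3=\frac{8\pi^2}9\,\frac{\ell_0\ell_3\ell_1^2\ell_2^2}{\ell_1^2+\ell_2^2}.$$

Choose $\ell_0^2=5/4$, $\ell_1^2=\ell_3^4=5/8$ and $\ell_2^2=5/24$. Then (15) yields

$$\limsup_{\epsilon\to0}\frac W{16\pi^2\epsilon^{5/2}}\le\frac{\sqrt{15}}{12}\Bigl(\frac58\Bigr)^{5/4}\Bigl(\frac{12}5\Bigr)^3<2.48.\tag{18}$$

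*The power $5/2$ is exact.* It suffices to show that $\Lambda\lesssim\epsilon^{-5/4}$. Split the directions of $k$ into finitely many caps of radius $\eta$. Only triples of caps near an equilateral triangle $n_1,n_2,n_3$ contribute to (16).

Split the four-momenta further into regions where $d\le(k_0^2+\omega^2)^{1/2}<2d$, with $d=2^l\epsilon$ and $l\ge0$. Let $b_j$ be the modulus of the four-dimensional Fourier amplitude on such a piece $P_j$. Then $\|b_j\|_2\lesssim Q^{1/2}/d_j$. The Cauchy–Schwarz inequality gives

$$|b_1*b_2(-k)|^2\le\int b_1(p)^2\,1_{P_2}(-k-p)\,d^4p\int b_2(p')^2\,1_{P_1}(-k-p')\,d^4p'.$$

The triple convolution is therefore at most $J^{1/2}\prod\|b_j\|_2$, where $J$ is the largest four-volume of a set

$$\{k\in P_3:\ -k-p\in P_2,\ -k-p'\in P_1\}.$$

The spatial lengths $r_3=|k|$, $r_2=|k+p|$ and $r_1=|k+p'|$ are each confined to an interval of length $O(d_j)$. Their gradients are $n_3$, $-n_2$ and $-n_1$ up to $O(\eta)$, so any two of them can serve as coordinates.

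The combination $r_1+r_2-r_3$ has gradient $O(\eta)$, and its second derivative normal to the triangle is $1+O(\eta)$. Along an arc on which two of the lengths are fixed, the third thus has second derivative $\pm1+O(\eta)$. It stays within an interval of length $d$ only on a set of length $O(\sqrt d)$.

Order the widths as $d_1\le d_2\le d_3$. Including the range of $k_0$, we get $J\lesssim d_1^2d_2d_3^{1/2}$. The soft contribution to $\Lambda$ is therefore at most a constant times

$$\sum_{\epsilon\le d_1\le d_2\le d_3}d_2^{-1/2}d_3^{-3/4}\lesssim\epsilon^{-5/4}.$$

By (15), $W\gtrsim\epsilon^{5/2}$. In particular $W/W_{\rm sph}\to0$, for every Higgs mass.

Table 1 collects the results in the normalization of [6].

| Mixing angle | Paths | Threshold $\rho$ | $S_E/S_{\rm inst}=W/16\pi^2$ | Coefficient of the power of $\epsilon$ |
|---|---|---|---|---|
| $0<\theta_W<45^\circ$ | all | $\cos\theta_W$ | $\dfrac{K_4\nu^2}{4\pi^2(1-\xi^2)^2}\,\epsilon$ | $0.31$ to $0.37$ for physical masses |
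| $0$ | spherical | $1$ | $\dfrac{1024K_3}{2187\pi^3}\,\epsilon^2$ | $0.063$ to $0.071$ |
| $0$ | all | $1$ | of order $\epsilon^{5/2}$ | below $2.48$ |

*Tab. 1:* Leading behavior of the action as $\epsilon\to0$. The ranges follow from (5) and (18). The physical masses are taken as $m_H=125.2$ GeV, $m_W=80.37$ GeV and $m_Z=91.19$ GeV, with $\cos\theta_W=m_W/m_Z$.

**7.** In summary, we have determined the tunneling exponent of dense electroweak matter near threshold without a symmetry assumption. At the physical mixing angle it is given by (1). The barrier is set by the Higgs-mediated attraction of a helical mixture of the $Z$ boson and the photon, with wave number about 50 GeV. For $g=0.65$ the leading term of $B$ lies between $117\epsilon$ and $137\epsilon$, so it can be large even when $\epsilon$ is small.

At vanishing mixing angle the spherical bounce is not the path of least action near threshold. This second statement is one of principle. The bound (18) falls below the leading term of (17) only for $\epsilon$ less than about $10^{-3}$, where $B\ll1$ at the physical coupling.

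All results are asymptotic statements about the semiclassical exponent of the model (2), and we have not bounded the corrections at a given finite $\epsilon$. They make no prediction for the values tabulated in [6], which have $\epsilon\ge0.6$ and lie well above the leading term of (17). The prefactor, other effects of the fermionic medium, and the real-time evolution after tunneling are not treated here.
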